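\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\widehat X}
\newcommand{\Y}{\widehat Y}
\newcommand{\Z}{\widehat Z}
\newcommand{\du}{\,\partial_{u_{n,m}}}

\begin{document}

\title[A short derivation of the symmetries of the lpKdV equation]
{\bf A Short Derivation of the Generalized Symmetries of the Lattice Potential KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the results of Levi and Petrera on the generalized symmetries
of the lattice potential Korteweg-de Vries (lpKdV) equation. Its two infinite hierarchies
commute with each other because one master symmetry fixes a column of the lattice and the
other fixes a row. Each hierarchy is commutative because the two coincide when the lattice
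parameters do. A short induction identifies them with the flows of the recursion operator.
Finally, we prove the theorem on non-autonomous symmetries and obtain its applications from
the identity which underlies the hierarchies.
\end{abstract}

\maketitle

\section{Introduction}

The lattice potential Korteweg-de Vries (lpKdV) equation
\begin{equation}\label{kdv}
\DD\doteq(p-q+u_{n,m+1}-u_{n+1,m})\,(p+q-u_{n+1,m+1}+u_{n,m})-(p^2-q^2)=0
\end{equation}
relates the values of a field at the corners of each elementary square of $\ZZ^2$. It goes
back to Hirota \cite{hirota}, is reviewed in \cite{nc}, and is the equation $H_1$ of the list
\cite{abs}.

Levi and Petrera \cite{lp} obtained two results on its generalized symmetries. The first is
that a recursion operator produces, in each lattice direction, an infinite sequence of local
symmetries, all of which commute. Their argument uses the inverse scattering transform, and
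thus concerns asymptotically constant solutions. Locality, and the commutativity of one
sequence with the other, are stated there without proof. The second result, Theorem 1 of
\cite{lp}, builds non-autonomous symmetries from the exchange of the two directions. We prove
both results here, as Theorems \ref{T1} and \ref{T2}.

Three other approaches to the hierarchies are known. Rasin and Hydon \cite{rh} and Tongas,
Tsoubelis and Xenitidis \cite{ttx} found that the master symmetries become symmetries if they
also act on the lattice parameters. Xenitidis \cite{x1} generated the hierarchies from them,
finding the lowest brackets by direct calculation, and described the full algebra in \cite{x2}.
This is the work closest to ours, and we use the same definition of the hierarchies.
Mikhailov, Wang and Xenitidis \cite{mwx1,mwx2} factored a recursion operator into a
Hamiltonian and a symplectic operator, and derived locality and commutativity from its
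Nijenhuis property. Rasin \cite{r} expanded two B\"acklund transforms in formal series around
a lattice parameter to obtain a generating function of symmetries. For the continuous
potential KdV equation, Rasin and Schiff \cite{rs} showed that such generating functions
commute, by a calculation with four copies of the superposition formula.

The difficulty in the master symmetry approach is commutativity to all orders. If the first
two flows $\X^{(0)},\X^{(1)}$ commute, the Jacobi identity gives $[\X^{(0)},\X^{(2)}]=0$, but
at the next step it only relates $[\X^{(0)},\X^{(3)}]$ to $[\X^{(1)},\X^{(2)}]$. We remove
this difficulty by two observations, which we have not found in the literature. First, the
commutator of the two master symmetries visibly vanishes on a row and on a column, and
therefore everywhere. Hence the two hierarchies commute with each other. Second, the two
hierarchies coincide at $p=q$, so each commutes with itself. In this way commutativity is
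proved without calculating a single bracket, and with no spectral problem, Hamiltonian
structure or formal series.

As for Theorem 1 of \cite{lp}, the abstract statement follows from linearity, and we claim no
novelty for that step. The work lies in checking its hypothesis, and this reduces to the
identity of Lemma \ref{L2}.

\vspace{.3truecm}

Section \ref{S1} fixes the notation and Section \ref{S2} describes the general solution of
eq. (\ref{kdv}) in terms of initial data. The two theorems are proved in Section \ref{S3}.
Section \ref{S4} collects some final comments.

\section{The lattice potential KdV equation}\label{S1}

Let $v_{n,m}\doteq u_{n,m}-p\,n-q\,m$ and $\delta\doteq p^2-q^2$. With
$$
x_{n,m}\doteq v_{n,m+1}-v_{n+1,m},\qquad y_{n,m}\doteq v_{n,m}-v_{n+1,m+1},
$$
eq. (\ref{kdv}) reads
\begin{equation}\label{xy}
\DD=x_{n,m}\,y_{n,m}-\delta=0 .
\end{equation}
We assume $\delta\neq0$ and return to the degenerate case after the proof of Theorem
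\ref{T1}. The symmetries will be written in terms of
$$
f_{n,m}\doteq\frac1{v_{n-1,m}-v_{n+1,m}},\qquad g_{n,m}\doteq\frac1{v_{n,m-1}-v_{n,m+1}},
$$
which are $1/q_{n-1,m}$ and $1/p_{n,m-1}$ in the notation of \cite{lp}. Our only requirement
on a solution is that these quantities be finite.

We denote by $\sigma$ the exchange $n\leftrightarrow m$, $p\leftrightarrow q$,
$u_{n+i,m+j}\leftrightarrow u_{n+j,m+i}$. It interchanges $f$ and $g$, fixes $y$, and changes
the signs of $x$, $\delta$ and $\DD$.

A vector field $\X=F_{n,m}\du$, with {\it characteristic} $F$, will be identified with its
prolongation $\sum_{i,j}F_{i,j}\,\partial_{v_{i,j}}$, and $[\X,\Z]\doteq\X\Z-\Z\X$. We have
\begin{align}
\X\,\DD&=x_{n,m}\,(F_{n,m}-F_{n+1,m+1})+y_{n,m}\,(F_{n,m+1}-F_{n+1,m}),\label{lin}\\
\X f_{n,m}&=f_{n,m}^2\,(F_{n+1,m}-F_{n-1,m}).\label{df}
\end{align}
The field $\X$ is a {\it symmetry} if $\X\,\DD=0$ on solutions. It is {\it autonomous} if
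$F_{n,m}$ does not depend explicitly on $n,m$. We call it {\it polynomial} if each $F_{n,m}$
is a polynomial in the $f_{i,j}$ and $g_{i,j}$. By eq. (\ref{df}) and its analogue for $g$,
polynomial fields form a Lie algebra.

\section{The initial value problem associated with the lpKdV equation}\label{S2}

As in \cite{pnc}, we give initial data on a staircase:
$$
v_{j,j}=z_{2j},\qquad v_{j+1,j}=z_{2j+1},\qquad j\in\ZZ .
$$
We regard $\delta$ and the $z_j$ as independent variables, and denote by $\FF$ the field of
real rational functions of them. Eq. (\ref{xy}), written as
\begin{equation}\label{step}
v_{n,m+1}-v_{n+1,m}=\frac{\delta}{v_{n,m}-v_{n+1,m+1}},
\end{equation}
determines the diagonals $n-m=2,3,\dots$ and $n-m=-1,-2,\dots$ one after the other. By
induction, each $v_{n,m}\in\FF$ is well defined and regular at $\delta=0$, with
\begin{equation}\label{zero}
v_{n,m}\big|_{\delta=0}=z_{n+m}.
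\end{equation}
Indeed, at each step the denominator in eq. (\ref{step}) reduces at $\delta=0$ to
$z_{n+m}-z_{n+m+2}\neq0$, so the right hand side vanishes there. By eq. (\ref{zero}),
$f_{n,m}$ and $g_{n,m}$ are also well defined and regular at $\delta=0$.

We call this the {\it generic solution}. The construction divides only by the $y_{n,m}$, so
every solution with no vanishing $y_{n,m}$ arises by giving numerical values to $\delta$ and
the $z_j$. This includes every solution with $\delta\neq0$. It is therefore enough to prove a
polynomial relation among the $v$'s, $f$'s and $g$'s for the generic solution.

Eq. (\ref{xy}) can be solved in $\FF$ for any corner of a square in terms of the other three.
Hence {\it $\FF$ is generated by $\delta$ and the values of $v$ on any one row and any one
column.}

Let us say that an $\RR$-linear derivation $\xi$ of $\FF$ {\it represents} the polynomial
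field $\X=F_{n,m}\du$ if, on the generic solution, $\xi v_{n,m}=F_{n,m}$ for all $n,m$. By the
chain rule, the commutator of two such derivations represents the bracket of the two fields.

\begin{lemma}\label{L1}
Let $c\in\RR$. A polynomial field $\X$ satisfies $\X\,\DD=c$ on all squares of the generic
solution if and only if it is represented by a derivation $\xi$ with $\xi\delta=c$.
\end{lemma}

\begin{proof}
If $\xi$ exists, apply it to $x_{n,m}y_{n,m}=\delta$. Conversely, define $\xi$ on the
independent variables by $\xi\delta=c$ and by $\xi v_{n,m}=F_{n,m}$ on the staircase. The
right hand side of eq. (\ref{lin}) then equals $c$ both for $F$ and for $\xi v$ in place of
$F$. As $y_{n,m}\neq0$, the equality $\xi v=F$ spreads from the staircase to one diagonal
after another.
\end{proof}

\section{Continuous symmetries of the lpKdV equation}\label{S3}

\subsection{The master symmetries}

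For $a,b\in\ZZ$ we define
$$
\Y_{n-a}\doteq(n-a)\,f_{n,m}\du,\qquad \Y_{m-b}\doteq(m-b)\,g_{n,m}\du .
$$
For $a=b=0$ these are the master symmetries of \cite{lp}, which we write $\Y_n$ and $\Y_m$.
The following identity is known \cite{lp,rh,ttx}. We prove it, since everything else rests
on it.

\begin{lemma}\label{L2}
On every solution, including the generic one, $\Y_{n-a}\,\DD=-1$ and $\Y_{m-b}\,\DD=1$.
\end{lemma}

\begin{proof}
Omitting the index $m$ of $x$ and $y$, we have
\begin{equation}\label{fxy}
1/f_{n,m}=x_n+y_{n-1},\qquad 1/f_{n,m+1}=y_n+x_{n-1}.
\end{equation}
So eq. (\ref{lin}) gives $\Y_{n-a}\,\DD=(n-a)\,S_{n-1}-(n+1-a)\,S_{n+1}$, where
$$
S_j\doteq\frac{x_n}{x_n+y_j}+\frac{y_n}{y_n+x_j}
=1+\frac{x_ny_n-x_jy_j}{(x_n+y_j)(y_n+x_j)}=1 .
$$
The second formula follows by applying $\sigma$.
\end{proof}

\subsection{Generalized symmetries}

\subsubsection{The two hierarchies}

Let $E$ be the shift $n\mapsto n+1$. In \cite{lp} the hierarchy in the $n$-direction is
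defined by the characteristics $\mathcal R^kf_{n,m}$, $k\geq0$, where
\begin{equation}\label{R}
\mathcal R\doteq-f_{n,m}\,(E+1)\,(E-1)^{-1}f_{n,m}\,(E-E^{-1}).
\end{equation}
This is the operator $\widetilde{\mathcal L}_n^{-1}$ of that paper, rewritten by means of
$1/q_{n,m}=E\,f_{n,m}\,E^{-1}$. Following \cite{x1}, we start instead from
\begin{equation}\label{X}
\X_n^{(0)}\doteq f_{n,m}\du,\qquad
\X_n^{(k+1)}\doteq\frac1{k+1}\,\big[\X_n^{(k)},\Y_n\big].
\end{equation}
By eq. (\ref{df}), the characteristic $K^{(k)}_{n,m}$ of $\X_n^{(k)}$ is a homogeneous
polynomial of degree $2k+1$ in finitely many $f_{j,m}$. In particular it is local. The fields
$\X_m^{(k)}$ are defined in the same way from $g_{n,m}\du$ and $\Y_m$.

\begin{theorem}\label{T1}
For all $k,h\geq0$:
\begin{enumerate}
\item[(a)] $\X_n^{(k)}$ and $\X_m^{(h)}$ are symmetries of eq. (\ref{kdv}), and
$[\X_n^{(k)},\X_m^{(h)}]=0$ on its solutions;
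\item[(b)] $\X_n^{(k)}$ is autonomous, and $[\X_n^{(k)},\X_n^{(h)}]=0$ identically;
\item[(c)] $K^{(k)}=\mathcal R^kf$, and at each step $(E-1)^{-1}$ acts on the difference of a
local function.
\end{enumerate}
The images of {\rm(b)} and {\rm(c)} under $\sigma$ hold for the fields $\X_m^{(k)}$.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
By Lemmas \ref{L1} and \ref{L2}, $\Y_{n-a}$ and $\Y_{m-b}$ are represented by derivations
$\xi_a$ and $\eta_b$, with $\xi_a\delta=-1$ and $\eta_b\delta=1$. Now $\xi_a$ annihilates
every function of the column $n=a$, and $\eta_bv_{a,m}=(m-b)\,g_{a,m}$ is such a function.
Thus $[\xi_a,\eta_b]$ annihilates this column. For the same reason it annihilates the row
$m=b$, and it also annihilates $\delta$. These elements generate $\FF$, so
$$
[\xi_a,\eta_b]=0\qquad\forall\,a,b\in\ZZ .
$$
Since $\X_n^{(0)}=\Y_n-\Y_{n-1}$, the field $\X_n^{(k)}$ is represented by a multiple of the
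$k$-fold commutator of $\xi_0-\xi_1$ with $\xi_0$. This derivation annihilates $\delta$, so
$\X_n^{(k)}$ is a symmetry by Lemma \ref{L1}. Likewise $\X_m^{(h)}$ is a symmetry, represented
by a derivation built from $\eta_0$ and $\eta_1$. The two derivations commute, because the
$\xi$'s commute with the $\eta$'s.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Suppose first that $\X_n^{(k)}$ and $\X_n^{(h)}$ are autonomous. Their characteristics are
then $K(v_{n+\bullet,m})$ and $H(v_{n+\bullet,m})$, where $\bullet$ runs over $\ZZ$ and $K,H$
are fixed functions of finitely many terms of a sequence. The characteristic of $\X_m^{(h)}$
is $H(v_{n,m+\bullet})$. Denote by $\partial_j$ the derivative with respect to the $j$-th
term. At the origin, part (a) says that the generic solution satisfies
$$
\sum_j\Big[K(v_{\bullet,j})\,\partial_jH(v_{0,\bullet})
-H(v_{j,\bullet})\,\partial_jK(v_{\bullet,0})\Big]=0 .
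$$
All terms are polynomials in the $f$'s and $g$'s, so we may set $\delta=0$. By eq.
(\ref{zero}),
$$
\sum_j\Big[K(z_{j+\bullet})\,\partial_jH(z_\bullet)
-H(z_{j+\bullet})\,\partial_jK(z_\bullet)\Big]=0 .
$$
As the $z_j$ are independent variables, this is the identity $[\X_n^{(k)},\X_n^{(h)}]=0$.

Autonomy now follows by induction. It is clear for $k=0$. If $\X_n^{(k)}$ is autonomous, we
have just shown that it commutes with $\X_n^{(0)}$. So in eq. (\ref{X}) we may replace $\Y_n$
by $\Y_{n-a}=\Y_n-a\X_n^{(0)}$, for any $a$. Evaluating the bracket at the site $n=a$, where
the characteristic of $\Y_{n-a}$ is zero, we get
\begin{equation}\label{K}
K^{(k+1)}_{n,m}=-\frac1{k+1}\sum_j j\,f_{n+j,m}\,
\frac{\partial K^{(k)}_{n,m}}{\partial v_{n+j,m}},
\end{equation}
which is autonomous.
\end{proof}

\subsubsection{The recursion operator}

It remains to identify the fields (\ref{X}) with those of \cite{lp}. Only one row is involved,
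so we omit $m$ and write $\X^{(k)},\Y$ for $\X^{(k)}_n,\Y_n$.

\begin{proof}[Proof of {\rm(c)}]
Put $\X^{(-1)}\doteq0$ and
$$
a_n\doteq f_nf_{n+1},\qquad A_n^k\doteq K_n^{(k)}/f_n,\qquad
B_n^k\doteq\X^{(k)}\log f_n=a_nA^k_{n+1}-a_{n-1}A^k_{n-1},
$$
the last equality being eq. (\ref{df}). We claim that, for all $k\geq0$ and all $n$,
\begin{equation}\label{T}
T_n^k\doteq A_{n+1}^k-A_n^k+\X^{(k-1)}\log a_n=0 .
\end{equation}
This holds for $k=0$, as $A^0_n=1$. Assume it for $k$, so that
$\X^{(k-1)}a_n=a_n(A_n^k-A_{n+1}^k)$. We apply $\Y$ to the three terms of $T^k_0$, using
$$
\Y\X^{(j)}=\X^{(j)}\Y-(j+1)\X^{(j+1)}\quad(j\geq-1),\qquad
\Y\log f_0=a_{-1}+a_0,\qquad \Y\log f_1=2a_1 .
$$
The result is
\begin{align*}
\Y A_1^k&=-(k+1)A_1^{k+1}+B_1^k-2a_1A_1^k,\\
-\Y A_0^k&=(k+1)A_0^{k+1}+(a_{-1}+a_0)A_0^k,\\
\Y\X^{(k-1)}\log a_0&=-k\,(B_0^k+B_1^k)+a_{-1}(A^k_{-1}-A^k_0)\\
&\qquad+a_0(A^k_0-A^k_1)+2a_1(A^k_1-A^k_2).
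\end{align*}
The terms with an explicit factor $a_j$ add up to $-B_0^k-2B_1^k$. Since
$B_0^k+B_1^k=\X^{(k)}\log a_0$, the sum of the three equations is $0=-(k+1)\,T_0^{k+1}$. By
autonomy $T_n^{k+1}=0$ for all $n$, and the claim follows.

Eq. (\ref{T}) says that $(E-1)A^{k+1}=-(E+1)B^k$. Hence the local function
$\rho\doteq-\frac12(A^{k+1}+B^k)$ satisfies
$$
(E-1)\rho=B^k=f\,(E-E^{-1})K^{(k)},\qquad -f\,(E+1)\rho=fA^{k+1}=K^{(k+1)}.
$$
By eq. (\ref{R}), this means $K^{(k+1)}=\mathcal RK^{(k)}$.
\end{proof}

We add some comments on Theorem \ref{T1}.
\begin{enumerate}
\item Eq. (\ref{K}) is, up to normalization, the formula of \cite{x1}. From $K^{(0)}_n=f_n$ it
gives
\begin{align*}
K^{(1)}_n&=-f_n^2\,(f_{n+1}+f_{n-1}),\\
K^{(2)}_n&=f_n^3\,(f_{n+1}+f_{n-1})^2+f_n^2\,(f_{n+1}^2f_{n+2}+f_{n-1}^2f_{n-2}).
\end{align*}
Up to an overall sign and additive constants, these are the three flows displayed in \cite{lp}.

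\item By eq. (\ref{K}) and induction, $K_n^{(k)}$ involves only the $v_{n+j}$ with
$|j|\leq k+1$, and
$\partial K^{(k)}_n/\partial v_{n+k+1}=(-1)^kf_n^2f_{n+1}^2\cdots f_{n+k}^2$. So the members
of each hierarchy are linearly independent.

\item Other summation constants in $(E-1)^{-1}$ add to $\X_n^{(k)}$ a linear combination of
the preceding fields. The additive constants of \cite{lp} add a multiple of
$\partial_{u_{n,m}}$, a symmetry which commutes with every polynomial field. Parts (a) and (b)
are unaffected by either change.

\item The theorem remains true for $\delta=0$. Only part (a) involves the equation. By eq.
(\ref{fxy}) and its image under $\sigma$, if $x=0$ on one square then $y\neq0$, and hence
$x=0$, on the four adjacent ones. So either no $y_{n,m}$ vanishes or no $x_{n,m}$ does. The
first case is covered by Section \ref{S2}. The second reduces to the first under
$m\mapsto-m$, which interchanges $x$ and $y$, preserves $\X_n^{(k)}$ and changes the sign of
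$\X_m^{(k)}$.
\end{enumerate}

\subsubsection{Non-autonomous generalized symmetries}

We now turn to Theorem 1 of \cite{lp}. In its statement $\DD$ is arbitrary, and constants may
depend on $p$ and $q$. The integrability assumed in \cite{lp} is not needed.

\begin{theorem}\label{T2}
Let $\DD=0$ be a partial difference equation invariant under $\sigma$, that is,
$\sigma\DD=\mu\,\DD$ with a nonvanishing factor $\mu$. Let $\Z_n$ be a vector field such that
$\Z_n\DD=\alpha\,G$ on solutions, where $\sigma G=G$ and $\alpha\neq0$ is a constant. Then
$\Z_m\doteq\sigma\Z_n\sigma$ satisfies $\Z_m\DD=\beta\,G$ on solutions, with
$\beta=\sigma(\mu\alpha)$. Whenever this relation holds with a constant $\beta\neq0$, in
particular whenever $\mu$ is constant,
$$
\Z_{n,m}\doteq\frac1\alpha\,\Z_n-\frac1\beta\,\Z_m
$$
is a symmetry of $\DD=0$.
\end{theorem}

\begin{proof}
The exchange $\sigma$ preserves the relations valid on solutions. So, on solutions,
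$\Z_m\DD=\sigma\big(\Z_n(\mu\DD)\big)=\sigma(\mu\alpha\,G)=\sigma(\mu\alpha)\,G$. For constant
$\beta$, linearity gives $\Z_{n,m}\DD=G-G=0$.
\end{proof}

The constancy of $\beta$ is part of the statement in \cite{lp}. For the lpKdV equation it is
automatic, since $\mu=-1$. Taking $\alpha=1$, we see that $\Z_n+\Z_m$ is a symmetry as soon as
$\Z_n\DD$ is $\sigma$-invariant on solutions. To check this condition, we note that Lemma
\ref{L2} and eq. (\ref{lin}) give, for any constants $c_1,\dots,c_4$,
\begin{equation}\label{all}
\begin{split}
\big[(c_1\,n\,f_{n,m}+c_2\,v_{n,m}&+c_3\,n+c_4\,m)\du\big]\,\DD\\
&=-c_1+2\,c_2\,\delta-(c_3+c_4)\,x_{n,m}-(c_3-c_4)\,y_{n,m}
\end{split}
\end{equation}
on solutions. All the examples of \cite{lp} are of this form. The main one is the family
$$
\Z_n^{(w)}\doteq\Big[p^w\,n\,f_{n,m}-C\,\Big(p\,n-\frac12\,u_{n,m}\Big)\Big]\du,\qquad
C\doteq\frac{p^w-q^w}{2\,\delta},\qquad w\in\RR .
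$$
Here $(c_1,c_2,c_3,c_4)=(p^w,\,C/2,\,-Cp/2,\,Cq/2)$, so that
$$
\Z_n^{(w)}\DD=-\frac{p^w+q^w}2+\frac C2\,\big[(p-q)\,x_{n,m}+(p+q)\,y_{n,m}\big].
$$
Each term is $\sigma$-invariant. We thus obtain, for every $w$, the symmetry
$$
\Z_n^{(w)}+\Z_m^{(w)}=p^w\,\Y_n+q^w\,\Y_m+C\,v_{n,m}\du .
$$

The two remaining families of \cite{lp} have characteristics
$s\,n\,f_{n,m}-u_{n,m}/(p^w-q^w)$, where $w\neq0$ and $s=p^w+q^w$ or $s=(p\,q)^w$. For them
eq. (\ref{all}) gives
$$
-s-\frac{2\,\delta-(p+q)\,x_{n,m}-(p-q)\,y_{n,m}}{p^w-q^w},
$$
which is again $\sigma$-invariant. The terms in $u_{n,m}$ cancel in $\Z_n+\Z_m$, and the
resulting symmetry is $s\,(\Y_n+\Y_m)$, a multiple of the case $w=0$ above.

\section{Concluding remarks}\label{S4}

We have recovered the two hierarchies and the non-autonomous symmetries of \cite{lp}, with no
condition on the solutions at infinity. The symmetry property and the vanishing of all the
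commutators in Theorem \ref{T1} rest on a single calculation, the identity $S_j=1$ of Lemma
\ref{L2}. The induction in part (c) serves only to compare two definitions of the hierarchy.
It also shows that $\Y_n$ maps each flow of the recursion operator to a multiple of the next,
which was observed in \cite{lp} for the first three flows.

The derivations $\xi_0$ and $\eta_0$ correspond to the flows in the lattice parameters studied
by Nijhoff, Hone and Joshi \cite{nhj}, and their compatibility is known (see also \cite{x1,x2}).
The coalescence of the parameters is familiar as well, from the continuous limit \cite{nc} and
from the expansions of \cite{r}. Our contribution is to read the compatibility off the initial
data, and to use the coalescence to transfer it from two directions to one.

The other equations of the list \cite{abs} have master symmetries of a similar form
\cite{rh,ttx}, although their characteristics depend on the lattice parameters. It would be
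interesting to adapt the proof of parts (a) and (b) to them.

\end{document}
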